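\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{observation}{Observation}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\size}[1]{\left\Vert#1\right\Vert}
\newcommand{\claim}[2]{\smallskip\noindent{\bf Claim #1.}~{\it #2}\par}

\title{A short proof of Rabern's bound on average degree\\ of $k$-list-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, for $k \ge 6$, the average degree of a non-complete
$k$-list-critical graph is at least $k-1+\frac{(k-3)(2k-5)}{k^3-12k+15}$.
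This slightly exceeds Rabern's bound for every such $k$. The proof also applies to
online $k$-list-critical and $k$-AT-critical graphs.
\end{abstract}

\section{Introduction}
We call a graph \emph{$k$-list-critical} when it fails to be $(k-1)$-choosable although all
its proper subgraphs are. Replacing ``choosable'' by ``online choosable'' or by ``AT''
(see Section~\ref{sec:general}) defines \emph{online $k$-list-critical} and
\emph{$k$-AT-critical} graphs. We write $\card{G}$, $\size{G}$ and $d(G)$ for the order, size
and average degree of $G$, and $\size{A,B}$ for the number of edges between $A$ and $B$.
A \emph{$j$-vertex} is a vertex of degree $j$. Table~\ref{table} compares some lower bounds on $d(G)$.

\begin{MainTheorem}
Let $k \ge 6$ and let $G$ be a non-complete graph that is $k$-list-critical, online
$k$-list-critical or $k$-AT-critical. Then
\[d(G) \ge k-1+\frac{(k-3)(2k-5)}{k^3-12k+15}.\]
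In particular, Rabern's bounds \cite{R} hold: $d(G) \ge 5+\frac{93}{766}$ if $k=6$, and
\[d(G) \ge k-1+\frac{(k-3)^2(2k-3)}{k^4-2k^3-11k^2+28k-14} \qquad \text{if } k \ge 7.\]
\end{MainTheorem}

Rabern's proof combines the reducibility lemmas of Kierstead and Rabern \cite{KR}, a theorem
on kernel-perfect orientations \cite{KRkernel}, a bound on independence number, and two
inductions on Gallai trees. For ordinary list coloring, stronger bounds have since been proved by
Bradshaw, Choi, Kostochka and Xu \cite{BCKX} and, for large $k$, by Bradshaw \cite{B}, who
obtains $k-1+\frac1{28}$. Those proofs are much longer, use the potential method for DP-colorings
of multigraphs, and are not stated for the online or AT setting. In these two settings we
know of no earlier bound as large as the one above. We assume only Hall's theorem and two standard
facts about the Alon--Tarsi method, Theorems~\ref{thm:AT} and~\ref{thm:HKS}.

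The outline goes back to Gallai \cite{G}. Let $\L$, $\HH$, $\HH^-$ and $\HH^+$ be the subgraphs
of $G$ induced by the vertices of degree $k-1$, at least $k$, exactly $k$ and at least $k+1$,
respectively. Each component of $\L$ is a \emph{Gallai tree}, that is, a connected graph whose
blocks are complete graphs and odd cycles. This forces many edges from $\L$ to $\HH$, so $\HH$ has
large degree sum. The count is weakest when $\L$ has many $K_{k-1}$ blocks, and, following Kostochka
and Stiebitz \cite{KS}, we compensate by showing that these blocks send few edges to $\HH^-$.

Call the $K_{k-1}$ blocks of $\L$ \emph{big}, and let $W$ be the set of their vertices.
A \emph{cluster} is a component of $G[W]$. For a cluster $U$, put $c(U)=2$ if $U$ is a whole
component of $\L$, and $c(U)=1$ otherwise. Let $c(\L)$ be the sum of $c(U)$ over all clusters.
Throughout, $k \ge 6$ and
\[h=\frac{k(k-3)}{k^2-4k+5}, \qquad r=\frac{(k-3)(2k-5)}{k^2-4k+5}.\]
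The proof consists of the next two lemmas. They concern \emph{$k$-irreducible} graphs, a class
defined in Section~\ref{sec:general} that contains all the graphs in the Main Theorem.

\begin{lem}\label{lem:count}
If $G$ is $k$-irreducible, then $\size{\L,\HH}+h\size{W,\HH} \ge r\card{\L}+h\,c(\L)$.
\end{lem}

\begin{lem}\label{lem:key}
If $G$ is $k$-irreducible, then $\size{W,\HH^-} \le 2\card{\HH^-}+c(\L)$.
\end{lem}

Lemma~\ref{lem:count} is a variant of a bound of Cranston and Rabern \cite{CR}. The weight $h$ and
the constant $2-r$ are theirs, and we replace their induction by a direct count. The proof of
Lemma~\ref{lem:key} borrows two ideas from \cite{KR}, which builds on \cite{KS}: replacing part of $\L$
by an edge between two of its neighbors, and choosing these edges with an auxiliary bipartite graph.
The new point is to replace clusters instead of components of $\L$. A cluster can be replaced by an
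edge between \emph{any} two of its neighbors, so one application of Hall's theorem does the work of the
case analysis in \cite{KR}. It also gives $2\card{\HH^-}$ where \cite{R} has $3\card{\HH^-}$ or
$4\card{\HH^-}$, and this gain makes kernels unnecessary.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & CR \cite{CR} & R \cite{R} & Here & BCKX \cite{BCKX}\\
$k$ & list, online, AT & list, online & list, online, AT & list\\
\hline
6 & 5.1076 & 5.1214 & 5.1320 & 5.1666\\
7 & 6.1192 & 6.1296 & 6.1313 & 6.1666\\
8 & 7.1167 & 7.1260 & 7.1276 & 7.1428\\
9 & 8.1130 & 8.1213 & 8.1226 & 8.1428\\
10 & 9.1088 & 9.1162 & 9.1173 & 9.1250\\
15 & 14.0884 & 14.0930 & 14.0934 & 14.1000\\
20 & 19.0733 & 19.0762 & 19.0765 & 19.0833\\
\hline
\end{tabular}
\caption{Lower bounds on $d(G)$, and the kinds of critical graph for which each is proved.}
\label{table}
\end{table}

\section{A general lower bound on average degree}\label{sec:general}
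The \emph{graph polynomial} of $G$, defined up to sign, is $P(G)=\prod_{uv \in E(G)}(x_u-x_v)$.
For an integer function $f$ on $V(G)$, we say that $G$ is \emph{$f$-AT} if $P(G)$ has a nonzero term
in which each $x_v$ has exponent less than $f(v)$. By \cite{AT}, this is equivalent to the usual
definition by orientations. Recall also that $G$ is \emph{online $f$-choosable} if we can win the
following game. In each round an opponent presents a set of uncolored vertices and we color an
independent subset of it. Each vertex $v$ must be colored by the $f(v)$-th time it is presented.

\begin{thm}[Alon and Tarsi \cite{AT}; Schauz \cite{S}]\label{thm:AT}
Every $f$-AT graph is $f$-choosable and online $f$-choosable.
\end{thm}

\begin{thm}[Hladk\'y, Kr\'al' and Schauz \cite{HKS}]\label{thm:HKS}
If a connected graph $T$ is not a Gallai tree, then $T$ is $f$-AT for $f(v)=d_T(v)$.
\end{thm}

\begin{defn}
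A nonempty set $X \subseteq V(G)$ is \emph{reducible} if $G[X]$ is $f_X$-AT, where
$f_X(v)=k-1-\card{N(v)\setminus X}$. A nonempty graph is \emph{$k$-irreducible} if it contains
no $K_k$ and has no reducible set.
\end{defn}

A $k$-irreducible graph has minimum degree at least $k-1$, since a vertex of smaller degree would
form a reducible set. If $X$ is the vertex set of a component $T$ of $\L$, then $f_X=d_T$, so $T$ is a
Gallai tree by Theorem~\ref{thm:HKS}. The next fact is from \cite{KR}; we include its proof.

\begin{observation}
Every graph $G$ as in the Main Theorem is $k$-irreducible.
\end{observation}
\begin{proof}
A copy of $K_k$ would be a proper subgraph that is not $(k-1)$-colorable, so there is none.
Suppose $X$ is reducible. We apply criticality to $G-X$ and Theorem~\ref{thm:AT} to $G[X]$.
For lists, color $G-X$ first; each $v \in X$ keeps at least $f_X(v)$ colors, so the coloring extends.
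In the online game, answer each round first on $G-X$, and then on the presented vertices of $X$ with no
neighbor just colored; each $v\in X$ is passed over at most $\card{N(v)\setminus X}$ times.
For AT, the terms of $P(G)$ of largest total degree in the variables of $X$ sum to
$\pm P(G-X)P(G[X])\prod_{v\in X}x_v^{\card{N(v)\setminus X}}$, so $G$ is $(k-1)$-AT.
Each case contradicts criticality.
\end{proof}

The constants $h$ and $r$ are the solution of
\begin{equation}\label{eq:equal}
r(k-1)=(1+h)(k-3), \qquad r(k-2)=2(k-2)-(2+h).
\end{equation}
They also satisfy
\begin{equation}\label{eq:ineq}
h \ge 1, \qquad h(k-3) \le k-1, \qquad r \le 2, \qquad r+h \le k-3,
\end{equation}
since these inequalities simplify to $k\ge5$, $k^2\ge5$, $3k\ge5$ and $(k-2)(k-5)\ge0$, respectively.

\begin{thm}\label{thm:general}
If $G$ is $k$-irreducible, then $d(G) \ge k-1+\frac{(k-3)(2k-5)}{k^3-12k+15}$.
\end{thm}
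\begin{proof}
Put $\sigma=\sum_{v}(d(v)-k+1)=2\size{G}-(k-1)\card{G}$. Lemmas~\ref{lem:count} and~\ref{lem:key} give
\[r\card{\L} \le \size{\L,\HH}+2h\card{\HH^-}+h\size{W,\HH^+}
 \le (k+2h)\card{\HH^-}+(1+h)\sum_{v\in V(\HH^+)}d(v).\]
For $v\in V(\HH^+)$ we have $d(v)\le\frac{k+1}{2}(d(v)-k+1)$, and the second inequality in
\eqref{eq:ineq} says that $(1+h)\frac{k+1}{2}\le k+2h$. Hence $r\card{\L}\le(k+2h)\sigma$.
Also $\card{\HH}\le\sigma$, so $r\card{G}\le(r+k+2h)\sigma$. Therefore
\[d(G)-(k-1)=\frac{\sigma}{\card{G}} \ge \frac{r}{r+k+2h}=\frac{(k-3)(2k-5)}{k^3-12k+15}. \qedhere\]
\end{proof}

\begin{proof}[Proof of Main Theorem]
The first bound follows from the Observation and Theorem~\ref{thm:general}. For $k=6$ it equals
$5+\frac{7}{53}>5+\frac{93}{766}$. For $k\ge7$ it exceeds Rabern's bound, because both denominators
are positive and
\[(2k-5)(k^4-2k^3-11k^2+28k-14)-(k-3)(2k-3)(k^3-12k+15)=3k(k-4)(k-5)+15k-65>0. \qedhere\]
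\end{proof}

Rabern also mentions the OC-irreducible graphs of minimum degree $k-1$, those in which no nonempty
$G[X]$ is online $f_X$-choosable. By Theorem~\ref{thm:AT} they have no reducible set, so
Theorem~\ref{thm:general} covers all of them that contain no $K_k$. Some such restriction is needed,
as two disjoint copies of $K_k$ show.

\section{Edges leaving Gallai trees}\label{sec:count}
From now on $G$ is $k$-irreducible. A vertex of a big block has exactly one edge outside that block.
So big blocks are disjoint, and such an edge, if it lies in $\L$, is a cut-edge of $\L$.
A cluster $U$ with $t$ big blocks thus consists of these blocks and $t-1$ cut-edges joining them. Hence
\begin{equation}\label{eq:cluster}
\card{U}=(k-1)t \qquad\text{and}\qquad \size{U,G-U}=(k-1)t-2(t-1)=(k-3)t+2.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
A \emph{piece} is a cluster, a $K_{k-2}$ block of $\L$, or a single vertex of $\L$ lying in neither.
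Since $2(k-3)>k-1$, the pieces partition $V(\L)$. A \emph{link} is a block of $\L$ not contained in a
piece. In the vertex--block incidence forest of $\L$, the vertices and blocks inside a piece form a
subtree. Contracting these subtrees gives a forest on the pieces and links, in which each link $B$ has
$\card{B}$ neighbors. Root each of its trees at a piece. Then each link $B$ has $\card{B}-1$ children,
and each piece is a child of at most one link.

Give each cluster charge $1+h$ for every edge of $G$ leaving it, and give each other piece charge $1$
for every edge leaving it. Each such edge either goes to $\HH$ or lies in a link. Now let the children of
each link pay back, in equal shares, all the charge given out for the edges of that link. The total
charge left is exactly $\size{\L,\HH}+h\size{W,\HH}$.

\claim{1}{A piece pays at most $2+h$, except that a single vertex may instead pay up to $k-3$.}

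A $K_2$ link has at most one end in $W$, since it is not inside a cluster. So its child pays at most
$2+h$. Larger links have no vertex in $W$. If the link is an odd cycle of length $\ell$, each child pays
$\frac{2\ell}{\ell-1}\le3\le2+h$. Otherwise it is $K_j$ with $4\le j\le k-3$, and each child pays $j$.
These children are single vertices, because a vertex of a $K_{k-2}$ block has only two other edges.

\claim{2}{Each piece $U$ keeps at least $r\card{U}$, and at least $r\card{U}+h\,c(U)$ if it is a cluster.}

A single vertex starts with $k-1$ and keeps at least $\min\{k-3-h,\,2\}\ge r$, by \eqref{eq:ineq}.
A $K_{k-2}$ block keeps at least $2(k-2)-(2+h)=r(k-2)$, by \eqref{eq:equal}. By \eqref{eq:equal} and
\eqref{eq:cluster}, a cluster $U$ starts with $r\card{U}+2+2h$. So it keeps at least $r\card{U}+h$, and
if it is a component of $\L$ it pays nothing and keeps more than $r\card{U}+2h$.

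\smallskip
Summing Claim 2 over all pieces proves the lemma.
\end{proof}

\section{Bounding $\size{W,\HH^-}$}\label{sec:key}
A \emph{neighbor} of a cluster $U$ is a vertex outside $U$ that is adjacent to a vertex of $U$.
Such a vertex is never in $W$. We first show that clusters can be replaced by edges.

\begin{lem}\label{lem:replace}
Let $Y$ be a nonempty set of $k$-vertices of $G$. For each cluster $U$ with a neighbor in $Y$, let
$y_U\in Y$ and $z_U\ne y_U$ be neighbors of $U$. Form a multigraph $G'$ from $G$ by deleting these
clusters and adding the edges $y_Uz_U$. Then some vertex of $Y$ has degree at least $k-1$ in $G'$.
\end{lem}
\begin{proof}
Suppose not. Let $X$ consist of $Y$ and the vertices of the deleted clusters, and set $x_v=0$ for
$v\notin X$. For a loopless multigraph $M$ with $V(M)\subseteq V(G)$, let $Q(M)$ be the product of
$x_u-x_v$ over the edges $uv$ of $M$ that have an end in $X$. Call $M$ \emph{good} if $Q(M)$ has a nonzero
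term with all exponents at most $k-2$. Since
\[Q(G)=\pm P(G[X])\prod_{v\in X}x_v^{\card{N(v)\setminus X}}\]
and $X$ is not reducible, $G$ is not good. We contradict this by taking $G$ apart with two moves.

\claim{1}{Let $v\in X$ have degree $d\le k-2$ in $M$. If $M-v$ is good, then so is $M$.}

The coefficient of $x_v^d$ in $Q(M)$ is $\pm Q(M-v)$.

\claim{2}{Let $u,v\in X$ be joined in $M$ by single edges to each other and to each vertex of a set $C$ of
size $k-3$. Suppose their only other edges are $uu'$ and $vv'$, where $u'\in X$ and $v'\ne u'$.
If $M-u-v+u'v'$ is good, then so is $M$.}

Put $R(t)=\prod_{w\in C}(t-x_w)$, $A(t)=(t-x_{u'})R(t)$ and $B(t)=(t-x_{v'})R(t)$. Then
\[Q(M)=\pm(x_u-x_v)A(x_u)B(x_v)\,Q(M-u-v).\]
As $A$ and $B$ are monic of degree $k-2$, the coefficient of $x_u^{k-2}x_v^{k-2}$ in
$(x_u-x_v)A(x_u)B(x_v)$ is the coefficient of $t^{k-3}$ in $A(t)-B(t)=(x_{v'}-x_{u'})R(t)$, which is
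$x_{v'}-x_{u'}$. So the coefficient of $x_u^{k-2}x_v^{k-2}$ in $Q(M)$ is $\pm Q(M-u-v+u'v')$.

\claim{3}{$G$ is good.}

Let $U$ be one of the clusters in $X$. Take a shortest path $y_Uv_1\cdots v_mz_U$ in $G$ with $m\ge1$
and all $v_i$ in $U$. The two path edges at $v_i$ cannot both leave the big block of $v_i$, since only one
edge at $v_i$ does. They cannot both lie in that block, since the path is shortest. So $m$ is even and
each of $v_1v_2, v_3v_4,\dots,v_{m-1}v_m$ lies in a big block. These blocks are distinct, again because
the path is shortest.

Apply the move of Claim 2 to $v_1,v_2$, then to $v_3,v_4$, and so on, always with $u'=y_U$ and with $C$
the rest of the big block. This removes $v_1,\dots,v_m$ and leaves the one new edge $y_Uz_U$. Since $U$ is
connected, as long as vertices of $U$ remain, one of them has lost a neighbor and so has degree at most
$k-2$. Delete it by the move of Claim 1. In this way $U$ is replaced by the edge $y_Uz_U$, and no edge at
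another cluster is affected.

Doing this for each cluster in $X$ turns $G$ into $G'$. By assumption we can now delete the vertices of $Y$
by the move of Claim 1. The final multigraph has no vertex in $X$, so it has $Q=1$ and is good.
By Claims 1 and 2, $G$ is good.
\end{proof}

It remains to choose the new edges. The passage to a minimal set below is a standard device, used in the
same way in \cite{KRkernel}.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Suppose $\size{W,\HH^-}>2\card{\HH^-}+c(\L)$. Let $F$ be the simple bipartite graph that joins each
cluster to those of its neighbors that are $k$-vertices, with all clusters in one part and all
$k$-vertices in the other. Define
\[g(U)=c(U) \quad\text{for a cluster } U, \qquad g(y)=d_F(y)-\size{y,W}+2 \quad\text{for a $k$-vertex } y,\]
and write $g(S)=\sum_{s\in S}g(s)$. Then
\[g(V(F))=c(\L)+\size{F}-\size{W,\HH^-}+2\card{\HH^-}<\size{F}.\]
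So we can choose a minimal nonempty $S\subseteq V(F)$ with $\size{F[S]}\ge g(S)$. For each nonempty
$Z\subseteq S$, minimality gives $\size{F[S\setminus Z]}\le g(S\setminus Z)$, so at least $g(Z)$ edges of
$F[S]$ meet $Z$. Apply Hall's theorem with $g(s)$ copies of each $s\in S$ that has $g(s)>0$. It lets us
assign each edge of $F[S]$ to at most one of its ends so that every $s\in S$ receives at least $g(s)$ edges.

Let $Y$ be the set of $k$-vertices in $S$. It is nonempty, because each cluster in $S$ receives an edge.
For each cluster $U$ with a neighbor in $Y$, choose $y_U$ and $z_U$ as follows.
\begin{itemize}
\item If $U\in S$ and $c(U)=2$, take the other ends of two edges assigned to $U$.
\item If $U\in S$ and $c(U)=1$, let $y_U$ be the other end of an edge assigned to $U$, and let $z_U$ be a
neighbor of $U$ in $\L$.
\item If $U\notin S$, let $y_U$ be any neighbor of $U$ in $Y$, and let $z_U$ be any other neighbor of $U$.
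One exists, since otherwise \eqref{eq:cluster} gives $(k-3)t+2\le k$, so $t=1$ and $U$ forms a $K_k$ with $y_U$.
\end{itemize}
Form $G'$ as in Lemma~\ref{lem:replace}, and let $y\in Y$. Each cluster adjacent to $y$ puts at most one
new edge at $y$, and it puts none if its edge to $y$ in $F$ was assigned to $y$. So $y$ gains at most
$d_F(y)-g(y)=\size{y,W}-2$ edges, while it loses all $\size{y,W}$ of its edges to $W$. Thus every vertex of
$Y$ has degree at most $k-2$ in $G'$, contradicting Lemma~\ref{lem:replace}.
\end{proof}

\end{document}
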